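\documentclass{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Traversing and sampling spaces of level-$k$ phylogenetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Methods that infer phylogenetic networks often fix the number of reticulations, bound the level, and explore the resulting space by local rearrangements. Such spaces are known to be connected when the level is unrestricted, but these results do not say whether a search can reach every network while respecting a bound on the level. Here, we settle this question for the rooted nearest neighbor interchange (rNNI). We determine exactly when the space of rooted binary level-$k$ networks with $n\ge2$ leaves, $r$ reticulations, and no parallel edges is connected. It is always connected if $k\ge4$, whereas for each $k\in\{2,3\}$ and each $n$ it is disconnected for infinitely many $r$. For $k\ge2$, we show that every connected space of this kind has diameter $\Theta(n\log n+r\log(1+\min\{k,r\}))$. Lastly, for each fixed $k$, we prove that the rNNI random walk mixes in time polynomial in $n+r$ whenever the space is connected.
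\end{abstract}

\section{Introduction}

Rooted phylogenetic networks describe evolutionary histories in which lineages merge as well as split~\cite{huson}. Two numbers are commonly used to measure how far a network is from a tree. The first is its number of reticulations, that is, of vertices at which two lineages merge. The second is its level, which is the largest number of reticulations in a biconnected component. Most inference methods have so far concentrated on level-$1$ networks. The reasons are theoretical and computational rather than biological, and higher levels are receiving increasing attention~\cite{solis26}.

Networks are typically inferred by local search or by Markov chain Monte Carlo, both of which repeatedly make a small change to a current network. Since additional reticulations tend to improve the fit to the data, it is common to explore one number of reticulations at a time~\cite{gambette17,solis16}. Three questions then arise. Can every network of the space be reached without leaving the space? How many moves are needed? How long does a random walk take to forget its starting point?

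Without a bound on the level, Gambette et al.~\cite{gambette17} showed that the rooted nearest neighbor interchange (rNNI) connects all networks with given leaves and a given number of reticulations, and Janssen et al.~\cite{janssen18} gave a quadratic bound on the diameter. Connectedness is also known for tree-child and tree-based networks under suitable moves~\cite{bordewich,erdos}. Spaces of level-$1$ networks were studied by Huber et al.~\cite{huber} in the unrooted setting, and by Linz and Wicke~\cite{linz} in the rooted and semi-directed settings. For higher levels, the closest work is that of Janssen and Klawitter~\cite{jk}, who connected all unrooted level-$k$ networks by allowing parallel edges and changes in the number of reticulations, and that of Klawitter~\cite{klawitter} on rooted networks, where parallel edges are also allowed. To our knowledge, all three questions have remained open for level-$k$ networks with $k\ge2$, a fixed number of reticulations, and no parallel edges. As for the third question, polynomial mixing is classical for a walk on trees~\cite{aldous}, and Metropolis--Hastings samplers for networks have recently been studied by van Iersel et al.~\cite{vaniersel}. We know of no mixing bound even for level-$1$ networks.

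In this paper, we answer the three questions for rNNI. Consider the level-$k$ networks with $n\ge2$ leaves and $r$ reticulations. We prove that this space is always connected if $k\ge4$. For smaller $k$ there is an obstruction, and we determine exactly when it occurs. For example, if $n\ge3$, then the level-$2$ space is disconnected precisely when $r\ge3n-5$ and $r-n$ is odd. For $k\ge2$, we then find the diameter of each connected space up to an absolute constant factor. In particular, it is $\Theta(n\log n+r)$ for fixed $k$. Lastly, for every fixed $k\ge1$, we prove that the rNNI random walk on each connected space mixes in polynomial time. Thus, at bounded level, disconnectedness is the only obstacle to sampling networks almost uniformly by rNNIs in polynomial time.

We use two techniques that Linz and Wicke~\cite{linz} developed for level-$1$ networks. One is to keep a tree vertex that lies on no cycle as a spare while moving towards a standard form (see also the ``extra tail'' of~\cite{janssen18}). The other is to carry out the transfer of a cut edge by a sequence of local moves.

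Section~\ref{sec:prelim} contains definitions, and Section~\ref{sec:rnni} shows how rNNIs can replace one part of a network with another. Connectedness and diameter are treated in Section~\ref{sec:conn}, and mixing in Section~\ref{sec:mix}. Section~\ref{sec:concl} lists some questions that remain.

\section{Preliminaries}\label{sec:prelim}

We write $X=\{x_1,x_2,\ldots,x_n\}$ for the set of taxa. Logarithms are natural.\\

\noindent{\bf Phylogenetic networks.} A {\em network on $X$} is an acyclic directed graph without parallel edges whose vertices are of the following kinds:
\begin{enumerate}[(i)]
\item a single {\em root} $\rho$, of in-degree zero and out-degree one;
\item {\em leaves}, of in-degree one and out-degree zero, labeled bijectively by $X$;
\item {\em tree vertices}, of in-degree one and out-degree two; and
\item {\em reticulations}, of in-degree two and out-degree one.
\end{enumerate}
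Networks are considered up to isomorphisms that preserve leaf labels. A network with $n$ leaves and $r$ reticulations has $2n+2r$ vertices and $2n+3r-1$ edges. If $r=0$, it is a {\em tree}. The {\em tail} of an edge $(u,v)$ is $u$ and its {\em head} is $v$. Cycles and cut edges of a network are those of its underlying undirected graph.\\

\noindent{\bf Level-$k$ networks.} Delete all cut edges of a network $N$. The resulting components other than $\{\rho\}$ are the {\em blocks} of $N$. Together with $\rho$ and the cut edges, they form the rooted {\em block tree} of $N$. Each block is entered by exactly one cut edge, its {\em input}. The cut edges that leave it are its {\em outputs}. A block is a leaf, or a single tree vertex, which we call a {\em free vertex}, or it contains a cycle, in which case it is a {\em blob}. The {\em level} of a block is its number of reticulations, and $N$ is {\em level-$k$} if every block has level at most $k$.

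We denote by $\Omega=\Omega_k(n,r)$ the set of level-$k$ networks on $X$ with exactly $r$ reticulations, and put $m=n+r$. When using this notation, we assume that $n\ge2$, that $k\ge1$, and that $r\le n-1$ if $k=1$. The last condition only excludes empty sets.

A {\em triangle} is a blob of level one with two outputs. A {\em bead} is a blob with one output, and a {\em diamond} is a bead of level two. A {\em side vertex} is a tree vertex of a blob that is the tail of an output, and a {\em side} is a maximal directed path of side vertices. Lastly, a {\em piece} of $N$ is a connected subgraph induced by a union of blocks. It has one input and some number of outputs. We view a piece that contains no leaf of $N$ as a network whose leaves are its outputs.

\begin{lemma}\label{l:basic}
The following statements hold.
\begin{enumerate}[(i)]
\item If $d_B$ denotes the number of outputs of $B$, then $\sum_B(d_B-1)=n-1$, where $B$ ranges over the non-leaf blocks of a network on $X$.
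\item Every bead has level at least two. There is exactly one diamond, and there are at least $(j-1)!$ beads of each level $j\ge2$.
\item A blob of level $j$ has fewer than $3j$ vertices that are not side vertices. Hence it has $O(j)$ sides, and its edges are covered by $O(j)$ directed paths.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) counts the leaves of the block tree. For (ii), a blob of level one is a cycle of length at least three, so it has at least two outputs. For $j\ge2$, take a directed path $a_1,\ldots,a_j,b_1,\ldots,b_j$ and add the edges $(a_i,b_{\pi(i)})$, where $\pi$ is a permutation with $\pi(j)\ne1$. This gives $(j-1)(j-1)!$ beads, which are distinct because each has a unique topological order. A diamond has four vertices, of which the first two in topological order must be tree vertices, and this determines its edges. For (iii), a blob of level $j$ has cycle rank $j$, so exactly $2j-2$ of its vertices have degree three within it. Each of its other vertices is the head of the input, a reticulation, or a side vertex.
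\end{proof}

\section{Rooted nearest neighbor interchanges}\label{sec:rnni}

We use the description of rNNI given in~\cite{janssen18}. Let $e$ be an edge of a network $N$. Let $u$ be its tail, if this is a tree vertex, or its head, if this is a reticulation. Detach $e$ from $u$ and suppress $u$, which creates an edge $g$. Choose an edge $f\notin\{e,g\}$ that shares a vertex $w$ with $g$, subdivide $f$, and attach the loose end of $e$ to the new vertex. If the result is a network, then it is obtained from $N$ by an {\em rNNI}, and we say that the tail, or head, of $e$ is {\em moved to} $f$. Every rNNI can be reversed by an rNNI.

The edge between $u$ and $w$ is the {\em axis} of the move. In the underlying graph, the move only redistributes the four edges adjacent to the axis, so that each end of the axis receives one edge that was at $u$ and one that was at $w$.

An {\em rNNI sequence in $\Omega$} is a sequence of members of $\Omega$ in which consecutive networks are equal or differ by an rNNI. The space $\Omega$ is {\em connected} if any two members are joined by such a sequence, and its {\em diameter} is then the largest number of moves that is needed. On trees, rNNI is the usual nearest neighbor interchange, and any two trees on the same $d$ leaves are joined by $O(d\log d)$ moves~\cite{li}. We need the following quantitative form of the theorem of Gambette et al.~\cite{gambette17}.

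\begin{lemma}\label{l:unrestricted}
Any two networks with the same $d\ge1$ leaves and the same number $j$ of reticulations are joined by $O((d+j)\log(d+j))$ rNNIs.
\end{lemma}

\begin{proof}
We may assume that $j\ge1$. First, let $d\ge2$, and call the leaves $y_1,\ldots,y_d$. We transform the given network into one that depends only on $d$ and $j$. Choose a directed path $P$ from $\rho$ to $y_1$, and update it whenever one of its edges is subdivided or one of its vertices is suppressed.

\smallskip\noindent{\em Step 1.} While some non-leaf vertex is not on $P$, choose such a vertex $v$ whose parents are all on $P$. Let $u$ be its lowest parent on $P$, which is a tree vertex, and let $z$ be the successor of $u$ on $P$. If $v$ is a tree vertex, choose a child $b\ne z$ of $v$ and move the tail of $(v,b)$ to $(u,z)$. If $v$ is a reticulation with second parent $u'$, move the head of $(u',v)$ to $(u,z)$. No parallel edges arise, and placing the new vertex directly after $u$ in a topological order shows that the result is acyclic. Each move adds a vertex to $P$.

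\smallskip\noindent{\em Step 2.} Let $w$ be the first reticulation on $P$. We maintain that all tree vertices are on $P$, and that the child of each reticulation off $P$ is $w$ or another reticulation off $P$. Let $(c,w)$ be the edge into $w$ that is not on $P$, and let $v$ be the successor of $w$ on $P$. If $v$ is a tree vertex, move the head of $(c,w)$ to the edge of $P$ that leaves $v$. If $v$ is a reticulation, let $(c',v)$ be the edge into $v$ that is not on $P$, and move the head of $(c,w)$ to $(c',v)$. Here $c'$ is a tree vertex and so has only one outgoing edge off $P$, which gives $c'\ne c$. In both cases, we obtain a network with fewer vertices of $P$ below the first reticulation of $P$. Repeat until $v=y_1$. Now $P$ consists of $\rho$, all tree vertices, $w$, and $y_1$, in this order. The reticulations form a binary tree $F$ that is directed towards $y_1$ and is entered by $j+1$ edges.

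\smallskip\noindent{\em Step 3.} Move the tail of the edge into $y_2$ down $P$, one vertex at a time, until it is the last tree vertex $t$ of $P$. This creates no parallel edges. The edges that enter $F$ now have distinct tails.

\smallskip\noindent{\em Step 4.} Since these tails are distinct, every nearest neighbor interchange on $F$ is an rNNI of the network. Use such moves to turn $F$ into a directed path whose first vertex is a child of $t$. The edges that leave the tree formed by $\rho$ and the tree vertices other than $t$ now have distinct heads, namely $t$, the $j$ vertices of $F$, and $y_3,\ldots,y_d$. So every interchange on this tree is an rNNI too, and we turn it into a fixed tree on these heads.

\smallskip
Steps 1--3 take $O(d+j)$ moves, and Step 4 takes $O((d+j)\log(d+j))$ moves.

Now let $d=1$. Since there are no parallel edges, the last two non-leaf vertices in a topological order are reticulations $p'$ and $p$, where $p'$ is a parent of $p$. Delete $p$ and the leaf, and let the two edges into $p$ end in new leaves $y_1$ and $y_2$, where $y_1$ is the child of $p'$. Apply Steps 1--4 to this network. The parent of $y_1$ remains a reticulation throughout, so $y_1$ and $y_2$ never have a common parent. Hence restoring $p$ never creates parallel edges, and we obtain an rNNI sequence that ends in a network depending only on $j$.
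\end{proof}

Moves inside a piece keep its input and outputs as cut edges. They therefore cannot create a blob whose level exceeds the number of reticulations in the piece, and we obtain the next corollary.

\begin{corollary}\label{c:replace}
Let $N\in\Omega$, and let $Q$ be a piece of $N$ with no leaf, $d$ outputs, and $j\le k$ reticulations. Then $Q$ can be changed into any network with the same outputs and $j$ reticulations by an rNNI sequence in $\Omega$ of length $O((d+j)\log(d+j))$.
\end{corollary}

\noindent We refer to an application of Corollary~\ref{c:replace} as a {\em replacement}.

\section{Connectedness of level-$k$ networks}\label{sec:conn}

\subsection{Locked networks}

We call $N\in\Omega$ {\em locked} if $k\le3$, every non-leaf block is a triangle or a bead, and every non-leaf block adjacent to a triangle has level exactly $k$. For example, two triangles with a diamond between them give a locked network in $\Omega_2(3,4)$.

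\begin{lemma}\label{l:locked}
Let $N\in\Omega$ be locked, and let $N'\in\Omega$ be obtained from $N$ by an rNNI. Then $N$ and $N'$ have the same block tree, with the same levels. In particular, $N'$ is locked.
\end{lemma}

\begin{proof}
Suppose that the axis is a cut edge. As $N$ has no free vertex, the axis joins two blobs $B$ and $B'$. The two edges of $B$ adjacent to the axis lie on a common cycle, and after the move they are attached to different ends of the axis. So the axis now lies on a cycle, as does every edge of $B$ and $B'$, and the two blobs have merged. If one of them is a triangle, their levels sum to $k+1$. Otherwise, their levels sum to at least $4>k$. Both cases contradict $N'\in\Omega$.

Hence the axis lies in a blob, and the move changes this blob into a network with the same numbers of outputs and reticulations. By Lemma~\ref{l:basic}, the only non-leaf block of a network with two leaves and one reticulation is a triangle, and that of a network with one leaf and two or three reticulations is a bead.
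\end{proof}

\begin{lemma}\label{l:exist}
The space $\Omega_k(n,r)$ contains a locked network if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $k=1$ and $r=n-1$;
\item $k=2$ and $r-(3n-5)\in\{0,2,4,6,\ldots\}$;
\item $k=3$ and $r-(4n-7)\in\{0,3\}\cup\{5,6,7,\ldots\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A locked network arises from a tree by expanding all $n-1$ tree vertices into triangles and placing a string of beads on each edge. If $k=1$, there are no beads. Otherwise, each of the $n-2$ edges between triangles carries at least one bead, and the only other constraint is that beads next to a triangle have level $k$. This accounts for $n-1+k(n-2)$ reticulations. The possible numbers of further reticulations on any one edge are $0,2,4,\ldots$ if $k=2$, and $0,3,5,6,7,\ldots$ if $k=3$. Both sets are closed under addition.
\end{proof}

Free vertices and triangles are called {\em nodes}, and a network is {\em reduced} if each non-leaf block is a node or a bead.

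\begin{lemma}\label{l:free}
Let $(n,r)\ne(2,1)$, and let $N\in\Omega$ be a network that is not locked and has no free vertex. Then a free vertex can be created by at most two replacements, which affect at most two blocks of $N$ and create only nodes and beads.
\end{lemma}

\begin{proof}
Suppose that some blob is neither a triangle nor a bead. If its level is at least two, replace it with a bead followed by a tree. If its level is one, then it has at least three outputs, and we replace it with a tree in which one vertex is expanded into a triangle. Either way, a free vertex appears.

Otherwise, $N$ is reduced and has a triangle. If some triangle is adjacent to a blob of level less than $k$, then the two form a piece with at least two and at most $k$ reticulations. Replace this piece with a bead followed by a tree. If there is no such triangle, then $k\ge4$ because $N$ is not locked. Since $(n,r)\ne(2,1)$, some triangle is then adjacent to a bead of level $k$. Replace this bead with two beads of levels $2$ and $k-2$, and proceed as before.
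\end{proof}

\subsection{Connectedness and diameter}

Put $L=n\log n+r\log(1+\min\{k,r\})$. In this subsection, all implied constants are absolute.

\begin{proposition}\label{p:standard}
Exclude the case in which $n=2$, $k=3$, and $r\ge6$. Then any two networks in $\Omega$ that are not locked are joined by an rNNI sequence in $\Omega$. If $k\ge2$, the sequence can be chosen to have length $O(L)$.
\end{proposition}

\noindent In outline, a single free vertex tours the network and gathers all beads onto one edge. Once the beads are out of the way, we pair up the blocks of odd level to form diamonds and rearrange what is left as a tree.

\begin{proof}[Proof of Proposition~\ref{p:standard}]
By Lemma~\ref{l:unrestricted}, we may assume that $(n,r)\ne(2,1)$. We transform a network that is not locked into a standard form that depends only on $k$, $n$, and $r$.

\smallskip\noindent{\em Step 1: reduction.} Replace every blob that is neither a triangle nor a bead as in the proof of Lemma~\ref{l:free}. If there is no such blob and no free vertex, apply that lemma. Then replace each bead with a string of beads of levels two and three. We have $(d+j)\log(d+j)\le2d\log(2d)+2j\log(2j)$ for $d,j\ge1$. By Lemma~\ref{l:basic}(i), the blobs that are not beads have fewer than $2n$ outputs in total. So this step takes $O(L)$ moves.

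The network is now reduced and has a free vertex. We regard it as an unrooted binary tree $T$ with leaf set $X\cup\{\rho\}$, whose inner vertices are the nodes and whose edges carry strings of beads. An edge without beads is {\em bare}. By Corollary~\ref{c:replace}, each of the following operations takes $O(1)$ moves.
\begin{enumerate}[(a)]
\item Pass a bead that is next to a free vertex $v$ onto another edge of $T$ at $v$.
\item Given two nodes that are joined by a bare edge and have at most $k$ reticulations in total, exchange their kinds (free vertex or triangle), or perform a nearest neighbor interchange of $T$ on that edge, or do both.
\item Exchange the two outputs of a triangle.
\end{enumerate}

If $k=1$, then all edges are bare. By (b), we can bring a free vertex to any node and so perform any interchange on $T$. Turn $T$ into a fixed tree. Exchanging the kinds of two triangles has no effect, so (b) realizes every transposition of the kinds of adjacent nodes. We can thus place the $r$ triangles at fixed nodes and orient them by (c). From now on, let $k\ge2$.

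\smallskip\noindent{\em Step 2: gathering the beads.} Let $v$ be a free vertex. If $v$ is not adjacent to $x_1$ in $T$, let $w$ be the next node towards $x_1$. Make the edge $vw$ bare by (a), make $w$ free by (b), and continue from $w$. This passes each bead at most once, and ends with a free vertex $v$ that is joined to $x_1$ by an edge $e_1$ of $T$.

Let $T'$ be obtained from $T$ by deleting $x_1$ and suppressing $v$, so that $v$ sits on an edge of $T'$. Pass all beads of this edge onto $e_1$. By (b), we can now move $v$, together with $e_1$, to any adjacent edge of $T'$, keeping $v$ free. Repeat along a walk of length $O(n)$ that visits all edges of $T'$. After $O(n+r)$ moves in total, all beads lie on $e_1$. This step changes neither the number of triangles nor the levels of the beads.

\smallskip\noindent{\em Step 3: removing the beads of level three.} First, let $n=2$, and let $e_2$ be the edge of $T$ at $x_2$. Repeatedly take the piece formed by the node and the next bead on $e_1$. Replace it with a node and diamonds on $e_2$, where the node is a triangle exactly if the piece has an odd number of reticulations. The piece has at most four reticulations. It has three or more only if there was a bead of level three, so that $k\ge3$. It has four only if there were two such beads, so that $r\ge6$ and hence $k\ge4$. The replacements are therefore allowed, and with (c) they lead to a fixed network.

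Now let $n\ge3$. Then $v$ is joined to a node $w$ by a bare edge. Let $e_2$ be the third edge at $v$, and take the beads off $e_1$ one at a time. Pass each diamond onto $e_2$. For a bead of level three, there are two cases.
\begin{itemize}
\item If $w$ is free, replace the piece formed by the bead, $v$, and $w$ so that $v$ is free, $w$ is a triangle, and a diamond is added to $e_2$.
\item If $w$ is a triangle, replace the bead and $v$ with a triangle at $v$ and a diamond on $e_2$. Then replace the triangles at $v$ and $w$ with two free vertices and another diamond on $e_2$.
\end{itemize}
In both cases, $v$ is free again. After $O(r)$ moves, all beads are diamonds.

\smallskip\noindent{\em Step 4: removing the triangles.} Repeat Step 2, so that all edges between nodes are bare. Consider the nodes other than the one nearest to $\rho$, children before parents. If the current node is a triangle and its parent node is free, exchange their kinds. If both are triangles, replace them with two free vertices and a diamond between them. The edge that receives this diamond is not needed again. After $O(n)$ moves, at most one of the $n-1\ge2$ nodes is a triangle. Repeat Step 2 once more.

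There are now $\lfloor r/2\rfloor$ diamonds on the edge at $x_1$, no other beads, and a triangle exactly if $r$ is odd. Using (b), turn $T$ into a fixed tree in $O(n\log n)$ moves. Lastly, bring the triangle, if there is one, to a fixed node and orient it by (c).
\end{proof}

Combining the results above gives the classification.

\begin{theorem}\label{t:connected}
The space $\Omega_k(n,r)$ is disconnected under rNNI if and only if $(n,r)\ne(2,1)$ and one of the following holds:
\begin{enumerate}[(i)]
\item $k=1$ and $r=n-1$;
\item $k=2$, $r\ge3n-5$, and $r-n$ is odd;
\item $k=3$, and $r\in\{4n-7,4n-4\}$ or $r\ge4n-2$.
\end{enumerate}
In particular, it is connected whenever $k\ge4$.
\end{theorem}

\begin{proof}
The case $(n,r)=(2,1)$ is covered by Lemma~\ref{l:unrestricted}, so we exclude it. Conditions (i)--(iii) are those of Lemma~\ref{l:exist}. If none of them holds, then no network is locked and Proposition~\ref{p:standard} applies, since its excluded case satisfies (iii).

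Suppose that one of them holds. By Lemma~\ref{l:locked}, it suffices to find two locked networks with different block trees. If $n\ge3$, permute the leaves of a locked network suitably. If $n=2$, then $r\ge2$, and we place all beads above $x_1$ in one network and above $x_2$ in the other.
\end{proof}

To bound the diameter from below, we use a theorem of Sleator, Tarjan, and Thurston~\cite{stt}, which was applied to unrooted networks in~\cite{francis}. A graph grammar is a finite list of rules, each of which replaces a connected subgraph with another one that has the same external edges. The theorem states that, for a fixed grammar, at most $c^{\,p+t}$ graphs can be derived in at most $t$ steps from a graph with $p$ vertices, where $c$ depends only on the rules. An rNNI replaces the two ends of its axis in one of a bounded number of ways and never replaces a leaf. Hence at most $e^{O(m+t)}$ networks lie within $t$ rNNIs of a given member of $\Omega$.

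\begin{theorem}\label{t:diameter}
Let $k\ge2$ and $n+r\ge5$. If $\Omega_k(n,r)$ is connected, then its diameter under rNNI is
\[
\Theta\bigl(n\log n+r\log(1+\min\{k,r\})\bigr),
\]
where the implied constants are absolute.
\end{theorem}

\begin{proof}
Let $\delta$ be the diameter. By Theorem~\ref{t:connected} and Lemma~\ref{l:exist}, no network is locked, and Proposition~\ref{p:standard} gives $\delta=O(L)$.

Every tree on $X$ yields a member of $\Omega$ if we add $\lfloor r/2\rfloor$ diamonds and, when $r$ is odd, expand one vertex into a triangle. Among these networks, the undirected distance from $\rho$ to $x_1$ can be at most $3$, and it can be at least $n+3\lfloor r/2\rfloor\ge m-1$. An rNNI changes this distance by at most one, because contracting the axis before and after the move gives the same graph. Thus $\delta\ge m-4\ge m/5$.

The same construction shows that $|\Omega|\ge(2n-3)!!$. Let $\ell=\min\{k,r\}$. If $\ell\ge4$, write $r$ as a sum of $\lceil r/\ell\rceil$ nearly equal integers $j_i$, each of which lies between $\lfloor\ell/2\rfloor$ and $\ell$. Placing beads of these levels above a tree gives $|\Omega|\ge(2n-3)!!\prod_i(j_i-1)!$ by Lemma~\ref{l:basic}(ii). For every $\ell$, it follows that $\log|\Omega|\ge L-O(m)$. Since $\log|\Omega|=O(m+\delta)$, we conclude that $L=O(m+\delta)=O(\delta)$.
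\end{proof}

\section{Rapid mixing on level-$k$ networks}\label{sec:mix}

In this section, $k$ is fixed and implied constants may depend on it. A member of $\Omega$ has fewer than $3m$ edges, and each end of an edge can be moved to at most four edges. It therefore has at most $24m$ neighbors under rNNI. The {\em rNNI walk} goes from the current network to each of its neighbors in $\Omega$ with probability $1/(48m)$, and otherwise stays where it is. The walk is symmetric and stays put with probability at least $1/2$.

\begin{theorem}\label{t:mixing}
For every $k\ge1$, there is a constant $C_k$ with the following property. If $\Omega_k(n,r)$ is connected and $0<\varepsilon\le1/2$, then, from any starting network, the rNNI walk is within total variation distance $\varepsilon$ of the uniform distribution after $(n+r)^{C_k}\log(1/\varepsilon)$ steps.
\end{theorem}

Finitely many pairs $(n,r)$ can be absorbed into $C_k$. By Theorem~\ref{t:connected}, we may therefore assume for the rest of this section that $(n,r)\ne(2,1)$, that no member of $\Omega$ is locked, and that $n\ge3$ if $k=3$.

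Two networks are {\em $c$-close} if deleting at most $c$ vertices from each leaves directed graphs that are isomorphic, with leaf labels preserved. If $N$ and $N'$ are $c$-close, and $N'$ and $N''$ are $c'$-close, then $N$ and $N''$ are $(c+c')$-close. For constant $c$, only $m^{O(1)}$ members of $\Omega$ are $c$-close to a given one. We first show that rNNIs can simulate a jump between close networks without straying far. We then show that such jumps have no bottleneck.

\subsection{Connecting close networks}

\begin{lemma}\label{l:local}
For every $c$, there is a constant $C=C(c,k)$ such that any two $c$-close networks $N,N'\in\Omega$ are joined by an rNNI sequence in $\Omega$ whose members are all $C$-close to $N$.
\end{lemma}

\begin{proof}
In this proof, constants may also depend on $c$. Call an rNNI sequence in $\Omega$ {\em tame} if all its members are $O(1)$-close to the first. A single rNNI is tame, and tameness is preserved by reversal and by concatenating $O(1)$ sequences. We use two further kinds of tame sequence.

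A {\em slide} is a cut edge transfer in the sense of~\cite{linz}, carried out by local moves. Detach an outgoing edge of a free vertex and suppress that vertex. The component containing $\rho$ is a network, and attaching the loose tail to any of its edges gives a member of $\Omega$. These members are all $O(1)$-close, and adjacent edges give networks that differ by an rNNI. So the tail can be brought to any edge of the component by a tame sequence.

A {\em zip} applies to a directed path $u_1,\ldots,u_p$ of tree vertices, each with an outgoing cut edge $(u_i,y_i)$ that is not on the path. For $i=p-1,\ldots,1$, move the tail of $(u_i,y_i)$ to the edge that currently leaves $u_p$ towards $y_p$, and again call the new vertex $u_i$. This makes $u_1,\ldots,u_{p-1}$ free, changes no level, and creates no parallel edges. At each stage, a single subpath $u_i,\ldots,u_{p-1}$ has been relocated, so the sequence is tame.

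Say that two members of $\Omega$ are {\em matched} if they contain, up to isomorphism, the same $O(1)$ disjoint pieces, and these {\em common pieces} contain all leaves and all but $O(1)$ vertices. The blocks outside the common pieces are called {\em loose}. In the next three steps, we modify $N$ and $N'$ by tame sequences and keep their names.

\smallskip\noindent{\em Step 1: matching the networks.} Write $N-D=N'-D'=G$, where $D$ and $D'$ have size $O(1)$ and contain the roots. A block of $N$ is {\em special} if it meets $D$, and a block of $N'$ is special if it meets $D'$.

Take the sides of the special blobs of $N$ and omit the vertices in or adjacent to $D$. By Lemma~\ref{l:basic}(iii), this leaves $O(1)$ disjoint paths, and each is a path of tree vertices in both networks. Let $P$ be one of them. If an output with its tail on $P$ lies on a cycle of $N'$, then that cycle is not contained in $G$, so the output lies in a special blob of $N'$. The edges of these blobs are covered by $O(1)$ directed paths. Each directed path leaves $P$ at most once, because $N'$ is acyclic and the vertices of $P$ have in-degree one. Hence there are $O(1)$ such outputs. After omitting their tails, we have $O(1)$ paths that can be zipped in both networks, and we zip them all.

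The networks still agree outside $D$ and $D'$, and the special blocks of $N$ now have $O(1)$ vertices. Repeat with the roles of $N$ and $N'$ exchanged. As zips do not enlarge blocks, all special blocks now have $O(1)$ vertices.

Let $U$ be the set of vertices of the current graph $G$ that lie in a special block of either network. A non-special block of $N$ lies in $G$, and so within one block of $N'$. If it meets $U$, it is therefore contained in $U$. The same is true with $N$ and $N'$ exchanged. Thus the components of $G-U$ are pieces of both networks, and there are $O(1)$ of them because $|U\cup D|=O(1)$. Together with the leaves in $D$, they show that $N$ and $N'$ are matched.

\smallskip\noindent{\em Step 2: finding a loose free vertex.} A non-leaf block with $O(1)$ vertices that lies in a common piece can be made loose in both networks, since the rest of that piece falls into $O(1)$ pieces. Also, if a side has at least two vertices, then zipping two consecutive ones creates a free vertex. When the side lies in a common piece, we do this in both networks, so that they remain matched.

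Suppose that $N$ has no free vertex. If some side has at least two vertices, create a free vertex as just described. Otherwise, all blocks of $N$ have $O(1)$ vertices, and we apply Lemma~\ref{l:free} after making the affected blocks loose. This takes $O(1)$ moves. In any case, make a free vertex of $N$ loose. Then do the same for $N'$, which alters $N$ only inside common pieces.

Define $d$ by $d-1=\sum_B(d_B-1)$, where $B$ ranges over the loose blocks. By Lemma~\ref{l:basic}(i), this gives the same $d\ge2$ for both networks. If $d=2$ and $n\ge3$, then some common piece contains a block with at least two outputs. Either this block has $O(1)$ vertices and we make it loose, or it has a side with at least two vertices and we obtain another loose free vertex. We may thus assume that $d\ge3$ if $k=3$.

\smallskip\noindent{\em Step 3: rearranging the pieces.} An {\em arrangement} of $N$ is a network formed from its common pieces and loose blocks by joining outputs to inputs. Every arrangement lies in $\Omega$. We claim that any two arrangements are joined by $O(1)$ slides.

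Let $v$ be a loose free vertex, and call the common pieces and the other loose blocks {\em parts}. Detaching an outgoing edge of $v$ and suppressing $v$ splits an arrangement into two trees of parts: the {\em host}, which is attached to $\rho$, and the {\em load}. Slide $v$ to the input of any part of the host, and then regard the other outgoing edge of $v$ as the detached one. This {\em exchange} swaps the load with any subtree of the host, possibly the whole host.

It suffices to show that exchanges lead to any prescribed host and load. We use induction on the number of parts. If no part has an output, then there are two parts and one exchange is enough. Otherwise, choose a part $Q$ with $h\ge1$ outputs whose children $Y_1,\ldots,Y_h$ in the target have no outputs. For $i=1,\ldots,h$, make $Y_i$ the load by at most two exchanges. Then $Q$ is in the host, and we exchange $Y_i$ with the subtree at the $i$th output of $Q$. This does not detach $Y_1,\ldots,Y_{i-1}$ from $Q$. Now treat $Q,Y_1,\ldots,Y_h$ as a single part and apply induction. The claim follows.

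\smallskip
Every loose block has an output, so the loose blocks of $N$ can be joined into one piece $K$, which has $d$ outputs. Define $K'$ from $N'$ in the same way. The common pieces have $d$ more inputs than outputs in total, so they can be joined into $d$ trees, by attaching the pieces that have outputs first. By Step 3, we can turn $N$ and $N'$ into the networks in which these same trees hang from $K$ and $K'$, respectively. The networks $K$ and $K'$ are level-$k$, have $O(1)$ vertices, and have equally many reticulations. Each has a free vertex and so is not locked. By Proposition~\ref{p:standard}, they are joined through level-$k$ networks, and $O(1)$ rNNIs suffice because their size is bounded.
\end{proof}

\subsection{Networks of a fixed type}

The {\em skeleton} of a non-leaf block is obtained by shortening each side to a single vertex. Skeletons are a variant of the level-$k$ generators studied in~\cite{gambette09}. By Lemma~\ref{l:basic}(iii), there are $O(1)$ skeletons up to isomorphism, and one of them is the free vertex. Suppose that the skeleton $S$ has $j_S$ reticulations, $d_S$ outputs, and $s_S$ sides, and that its automorphisms induce $a_S$ permutations of its outputs.

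The {\em type} of $N\in\Omega$ is the vector $z=((q_S)_S,b)$, where $q_S$ is the number of blocks with skeleton $S$, and $b$ is the number of side vertices minus the number of sides. Put $q=\sum_Sq_S$ and $s=\sum_Ss_Sq_S$. Then
\begin{equation}\label{eq:type}
\sum_Sj_Sq_S=r,\qquad b+\sum_S(d_S-1)q_S=n-1,\qquad\text{and}\qquad s>0\ \text{ if }\ b>0.
\end{equation}
We call every vector of non-negative integers that satisfies~\eqref{eq:type} a type, and write $\Omega_z$ for the set of networks of type $z$. There are $m^{O(1)}$ types.

The next proof uses the correspondence between cycles and paths from Joyal's proof of Cayley's formula~\cite{joyal}, and a standard averaging argument for Cayley graphs~\cite{babai}.

\begin{lemma}\label{l:within}
Let $z$ be a type.
\begin{enumerate}[(i)]
\item With the binomial coefficient read as $1$ if $s=b=0$, we have
\[
|\Omega_z|=\frac{(n+q-1)!}{\prod_S q_S!\,a_S^{q_S}}\binom{b+s-1}{b}.
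\]
\item If $A\subseteq\Omega_z$ and $|A|=\alpha|\Omega_z|$, then at least $\alpha(1-\alpha)|\Omega_z|/O(m^2)$ members of $A$ are $O(1)$-close to a member of $\Omega_z\setminus A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the $n$ leaves and $q_S$ copies of each skeleton $S$. Call these {\em items}, number them, and number their $s$ sides. A word with $b$ stars and $s-1$ bars (the empty word if $s=0$) specifies how many vertices to add to each side. After this addition, the items have $n+q-1$ outputs by~\eqref{eq:type}. Number first the outputs that are not on sides, in a fixed order, and then the others, side by side and from top to bottom. A {\em wiring} is a bijection from the output numbers to the items other than $x_1$.

Given a word and a wiring, join each output to the input of its assigned item. Every item other than $x_1$ now has one parent item, so each component other than $x_1$ contains exactly one cycle of items. Open each such cycle at the edge that enters its smallest item. Concatenate the resulting paths, in decreasing order of their first items, into a path from $\rho$ to $x_1$. This produces a network of type $z$. For a fixed word, every way of joining the items into a network arises from exactly one wiring, which is recovered by cutting the path from $\rho$ to $x_1$ before $x_1$ and before each item that is smaller than all earlier ones.

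Now fix $N\in\Omega_z$. To obtain a word and a wiring that produce $N$, we choose which copy represents each block, and we choose one of the $a_S$ identifications of the outputs of that copy with those of the skeleton of the block. Different choices give different pairs, because an automorphism of $N$ fixes the leaves and hence every block and cut edge. So $N$ arises from exactly $\prod_Sq_S!\,a_S^{q_S}$ pairs, which proves (i).

For (ii), swapping two values of the wiring changes two edges. Swapping an adjacent star and bar moves one side vertex, with its output, between the bottom of one side and the top of the next. In both cases, all but $O(1)$ cycles of items are unchanged, and therefore so are all but $O(1)$ of the edges used to concatenate them. The two networks are thus $O(1)$-close.

Make the stars and bars distinguishable. Then the pairs of a word and a wiring form a product $\Gamma$ of two symmetric groups of degree $O(m)$, and our map $\varphi\colon\Gamma\to\Omega_z$ has fibers of equal size. For every adjacent transposition $\tau$ in either factor, $\varphi(\gamma)$ and $\varphi(\gamma\tau)$ are $O(1)$-close. Let $B=\varphi^{-1}(A)$. The average of $|B\gamma\setminus B|$ over $\gamma\in\Gamma$ is $\alpha(1-\alpha)|\Gamma|$. Moreover,
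\[
|B\gamma\gamma'\setminus B|\le|B\gamma\setminus B|+|B\gamma'\setminus B|,
\]
and every $\gamma$ is a product of $O(m^2)$ adjacent transpositions. Hence some $\tau$ satisfies $|B\tau\setminus B|\ge\alpha(1-\alpha)|\Gamma|/O(m^2)$. Dividing by the size of a fiber gives (ii).
\end{proof}

\subsection{Networks of varying type}

\begin{lemma}\label{l:path}
Any two types $z$ and $z'$ are joined by a sequence of types in which consecutive terms differ by $O(1)$ in each coordinate, and every term $y$ satisfies $|\Omega_y|\ge m^{-O(1)}\min\{|\Omega_z|,|\Omega_{z'}|\}$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that either $b>0$ in $z$, or $b=0$ in both types. The vector $z'-z$ solves the homogeneous form of the two equations in~\eqref{eq:type}, whose coefficients depend only on $k$. By Gordan's lemma, the integer solutions in each closed orthant form a finitely generated monoid. Hence $z'-z=\sum_i\lambda_ig_i$, where the $\lambda_i$ are positive integers and the $g_i$ are $O(1)$ integer solutions of size $O(1)$ that lie in one orthant. For $0\le t\le1$, put
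\[
y(t)=z+\sum_i\lfloor t\lambda_i\rfloor g_i.
\]
This vector satisfies the two equations and lies between $z$ and $z'$ in each coordinate. If $b=0$ in both types, then $y(t)$ is therefore a type. Otherwise, $z$ has $q_S\ge1$ for some skeleton $S$ that has a side. For $t<1$, we have $\lfloor t\lambda_i\rfloor<\lambda_i$ for all $i$, so the coordinate $q_S$ of $y(t)$ either has not decreased or still exceeds its value in $z'$. It is thus positive, and again $y(t)$ is a type. Successive values of $y(t)$ differ by $O(1)$, and $y(t)$ is within $O(1)$ of $(1-t)z+tz'$.

Let $h(u_1,\ldots,u_p)=(\sum u_i)\log(\sum u_i)-\sum u_i\log u_i$, where $0\log0=0$. This function is concave on the non-negative orthant, being the homogeneous extension of entropy. By Lemma~\ref{l:within}(i) and Stirling's formula,
\[
\log|\Omega_z|=\log n!+H(z)+O(\log m),\quad\text{where}\quad H(z)=h\bigl(n,(q_S)_S\bigr)+h(b,s)-\sum_Sq_S\log a_S.
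\]
Since $s$ is linear in $z$, the function $H$ is concave. All coordinates are $O(m)$, so changing them by $O(1)$ changes $H$ by $O(\log m)$. Thus $H(y(t))\ge\min\{H(z),H(z')\}-O(\log m)$, as required.
\end{proof}

\begin{lemma}\label{l:adjacent}
If two types $z$ and $z'$ differ by $O(1)$ in each coordinate, then every $N\in\Omega_z$ is $O(1)$-close to a member of $\Omega_{z'}$.
\end{lemma}

\begin{proof}
Remove $O(1)$ blocks from $N$ and add $O(1)$ skeletons, so that the numbers $q_S$ become those of $z'$. If the new collection of blocks has a side, insert into it the sides of the removed blocks, with their outputs still attached. If it has none, then $b=0$ in $z'$, so the removed blocks had $O(1)$ vertices in total. Next, insert or delete $O(1)$ side vertices to obtain the value of $b$ in $z'$. This is possible by the last condition in~\eqref{eq:type}.

Count the edge at $\rho$ as an output. By~\eqref{eq:type}, there are now equally many inputs and outputs, and all but $O(1)$ of them are joined as in $N$. Pair up the others arbitrarily. Each block has one parent, so the cycles of blocks are disjoint. Each such cycle contains a new edge or a new or modified block, so there are $O(1)$ of them. For each in turn, exchange the head of one of its edges between blocks with the head of the edge at $\rho$. This destroys the cycle and creates no other. The result is a network of type $z'$ that is $O(1)$-close to $N$.
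\end{proof}

It remains to combine the four lemmas of this section.

\begin{proof}[Proof of Theorem~\ref{t:mixing}]
Choose a constant $c$ that bounds the closeness in Lemma~\ref{l:within}(ii), and in Lemma~\ref{l:adjacent} for consecutive types from Lemma~\ref{l:path}. Let $R=m^{O(1)}$ bound the number of members of $\Omega$ that are $c$-close to a given one, and put $\eta=1/(4R^2)$. Let $A\subseteq\Omega$ with $0<|A|\le|\Omega|/2$. Let $A^*$ be the set of members of $A$ that are $c$-close to a member of $\Omega\setminus A$. We claim that
\begin{equation}\label{eq:boundary}
|A^*|\ge m^{-O(1)}|A|.
\end{equation}

For a type $y$, put $\alpha_y=|A\cap\Omega_y|/|\Omega_y|$. As there are $m^{O(1)}$ types, we can choose $z$ and $z'$ such that $|A\cap\Omega_z|$ and $|\Omega_{z'}\setminus A|$ are both at least $m^{-O(1)}|A|$. If $\alpha_z\le1-\eta$ or $\alpha_{z'}\ge\eta$, then~\eqref{eq:boundary} follows from Lemma~\ref{l:within}(ii). Otherwise, join $z$ to $z'$ by Lemma~\ref{l:path}. Every type $y$ in this sequence satisfies $|\Omega_y|\ge m^{-O(1)}|A|$. If one of them has $\eta\le\alpha_y\le1-\eta$, then Lemma~\ref{l:within}(ii) again gives~\eqref{eq:boundary}.

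In the remaining case, there are consecutive types $y$ and $y'$ with $\alpha_y>1-\eta$ and $\alpha_{y'}<\eta$. By Lemma~\ref{l:adjacent}, we have $|\Omega_{y'}|\le R|\Omega_y|$. So at most $R\eta|\Omega_{y'}|\le|\Omega_y|/4$ members of $\Omega_y$ are $c$-close to a member of $A\cap\Omega_{y'}$. Also, at most $|\Omega_y|/4$ members of $\Omega_y$ lie outside $A$. By Lemma~\ref{l:adjacent}, all other members of $\Omega_y$ belong to $A^*$. This proves~\eqref{eq:boundary}.

By Lemma~\ref{l:local}, each member of $A^*$ is $O(1)$-close to a member of $A$ that has an rNNI neighbor in $\Omega\setminus A$. Hence at least $m^{-O(1)}|A|$ members of $A$ have such a neighbor. Let $\Phi$ be the conductance of the walk, that is, the minimum over all sets $A$ as above of the probability of leaving $A$ in one step from a uniform member of $A$. We have shown that $\Phi\ge m^{-O(1)}$. By the theorem of Sinclair and Jerrum~\cite{sinclair}, a symmetric chain that stays put with probability at least $1/2$ is within distance $\varepsilon$ of uniform after $2\Phi^{-2}\log(|\Omega|/\varepsilon)$ steps. Since $\log|\Omega|=O(m\log m)$, this is the required bound.
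\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have determined when rNNI connects the level-$k$ networks with a given leaf set and a given number of reticulations. For the connected spaces, we have found the order of the diameter if $k\ge2$, and we have proved polynomial mixing for each fixed $k$. Obstructions at levels two and three require at least $3n-5$ and $4n-7$ reticulations, respectively, so a search with fewer reticulations never needs to raise the level or to pass through parallel edges.

The positive part of Theorem~\ref{t:connected} and the upper bound in Theorem~\ref{t:diameter} also apply to unrooted level-$k$ networks with $n+1$ leaves in which every cut edge separates two leaves. Indeed, such a network can be rooted at any leaf, and an rNNI induces a nearest neighbor interchange of the underlying graph~\cite{janssen18}.

Several questions remain. The exponent $C_k$ that our proof gives is large and grows with the number of skeletons. We do not know whether it can be chosen independently of $k$, or what the true mixing time is for $k=1$. Theorem~\ref{t:mixing} concerns the uniform distribution, and posterior distributions may behave differently. It would also be useful to have the exact analogue of Theorem~\ref{t:connected} for semi-directed networks, where suppressing the root changes which short cycles can occur.

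\end{document}
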